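\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[]{Exact and unique bounce in affine quantization of Bianchi I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the affine coherent state quantization of the Bianchi I model with a fluid clock and a positivity constraint. The Friedrichs extension of its non-local Hamiltonian is mapped onto the Friedmann Hamiltonian by an explicit function of the dilation operator. Every state bounces, and the $S$-matrix and the change of anisotropy are given by single integrals. The deficiency indices count the zeros of an entire function in a strip. For the fiducial vectors used so far, the Hamiltonian fails to be essentially self-adjoint above an explicit value of the shear. We construct a fiducial vector for which it is essentially self-adjoint at every value of the shear, so that the bounce requires no boundary condition.
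\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bergeron, Dapor, Gazeau and Ma\l kiewicz showed in \cite{bdgm} that affine coherent state quantization gives the Friedmann models an essentially self-adjoint Hamiltonian, and hence an unambiguous bounce. In \cite{B1} they turned to Bianchi I, where the true Hamiltonian $\sfh=p^2-k^2/q^2$ is subject to $\sfh>0$ and $k$ measures the shear. They proposed to quantize $\theta(\sfh)\sfh$. The resulting operator is non-local. They noted that it is positive, so that self-adjoint extensions exist, and left its spectral problem unsolved. Their bounce was obtained for the lower symbol, by numerical integration and a fitted formula (see also \cite{malk}).

Other treatments avoid the non-local operator. If the constraint is dropped, one meets a strongly attractive inverse-square potential, and unitarity requires a boundary condition for each value of $k$ \cite{pal}. The same operator has been solved for an isotropic universe with a massless scalar field \cite{gryb,gielen}. Ma\l kiewicz, Peter and Vitenti \cite{mpv} obtained an essentially self-adjoint Hamiltonian and exact dynamics for \emph{empty} Bianchi I, using a clock for which $k$ drops out of the Hamiltonian. To our knowledge, no quantization of the model with a fluid clock has been shown to give a unique bounce for all $k$.

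In the present work we obtain such a quantization, and we solve the model of \cite{B1} at the quantum level. There are three main results.
\begin{enumerate}
\item For every $k$ and a wide class of fiducial vectors, the Friedrichs Hamiltonian is diagonalized explicitly, and every state bounces (Theorems \ref{thsol} and \ref{thbounce}).
\item For the fiducial vectors of \cite{B1}, the dynamics is not unique above an explicit value of $k$. The bounce scale decreases like $e^{-\mathrm{const}\sqrt k}$, faster than the fitted power law (Theorem \ref{thold}).
\item For an explicit new fiducial vector, the Hamiltonian is essentially self-adjoint for all $k$ (Theorem \ref{thnew}). With dust, the mean shear then stays bounded through the bounce.
\end{enumerate}

Several of our tools are known. The Mellin transform diagonalizes Toeplitz operators with dilation-invariant symbols \cite{vas}, and the wave operators between Bessel operators are functions of the dilation generator \cite{bdg}. For scale-invariant differential operators, the extensions are governed by the indicial roots in a strip \cite{gil,krainer}; Theorem \ref{thsol} contains a non-local counterpart of this fact. The difference equation that we meet is of the type solved in \cite{ruij}.

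Section \ref{canframe} recalls the classical model. In Section \ref{quant} the quantum Hamiltonian is reduced to one entire function, and in Section \ref{solution} it is diagonalized. Section \ref{selfadj} deals with uniqueness of the dynamics, and Section \ref{bounce} describes the bounce. We conclude in Section \ref{discussion}. The estimates for the two families of fiducial vectors are given in Appendices \ref{apold} and \ref{apnew}.

\section{Canonical framework}\label{canframe}

Consider the metric $\ud s^2=-N^2\ud t^2+\sum_i a_i^2(\ud x^i)^2$ on a three-torus, with a fluid of equation of state $\mathrm p=w\rho$, $w<1$. Let $q=(a_1a_2a_3)^{(1-w)/2}$, let $p$ be its momentum, and let $(\beta^\pm,p_\pm)$ be the Misner anisotropy variables. With the fluid as the clock $T$, the true Hamiltonian is \cite{B1}
\begin{equation}
\sfh=p^2-\frac{k^2}{q^2}>0,\qquad k^2=\frac{p_+^2+p_-^2}{\alpha^2},\qquad \alpha=\frac32(1-w).
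\end{equation}
We use Planck units and absorb a constant factor into $T$. The momenta $p_\pm$ are conserved, and we work at fixed $k\ge0$ unless stated otherwise.

The variable $\omega=qp$ satisfies $\dot\omega=2\sfh$, so that
\begin{equation}\label{class}
q(T)^2=\frac{(\omega(0)+2T\sfh)^2-k^2}{\sfh}.
\end{equation}
The branch $\omega<-k$ ends in a singularity, and the branch $\omega>k$ starts from one. The function to be quantized is
\begin{equation}
\theta(\sfh)\sfh=q^{-2}F(\omega),\qquad F(\omega)=(\omega^2-k^2)_+ .
\end{equation}

\section{Quantization of true Hamiltonian}\label{quant}

\subsection{Affine quantization}
The Hilbert space is $L^2(\R_+,\ud x)$. We write $Q$ for multiplication by $x$, and $D=-i(x\partial_x+\frac12)$ for the dilation generator. The coherent states are $\langle x|q,p\rangle=e^{ipx}q^{-1/2}\psi(x/q)$.

Throughout, the fiducial vector $\psi$ is real, normalized and locally absolutely continuous, with
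\begin{equation}\label{classpsi}
x^n\psi,\ x^n\psi'\in L^2(\R_+)\quad\text{for all }n\in\mathbb Z .
\end{equation}
Put $c=\int_0^\infty\psi^2\,\ud x/x$. The quantization of $\theta(\sfh)\sfh$ is defined by the quadratic form
\begin{equation}\label{form}
\mathfrak a_k[\phi]=\int_{q>0}\frac{\ud q\,\ud p}{2\pi c}\,\frac{F(qp)}{q^2}\,|\langle q,p|\phi\rangle|^2,\qquad \phi\in C_c^\infty(\R_+).
\end{equation}

\subsection{Mellin form of the operator}
We denote the Mellin and Fourier transforms by
\[
\hat\phi(s)=\frac1{\sqrt{2\pi}}\int_0^\infty x^{-\frac12-is}\phi(x)\,\ud x,\qquad
\tilde\eta(\omega)=\frac1{\sqrt{2\pi}}\int e^{-i\omega y}\eta(y)\,\ud y .
\]
The Mellin transform is unitary. It turns $D$ into multiplication by $s$, and $Q^{-1}$ into the shift $\hat\phi(s)\mapsto\hat\phi(s-i)$. For complex $s$ define
\begin{equation}\label{gdef}
\eta_s(y)=c^{-1/2}y^{\frac12+is}\psi(y),\qquad
g_k(s)=\int_\R F(\omega)\,\overline{\tilde\eta_{\bar s}(\omega)}\,\tilde\eta_s(\omega)\,\ud\omega ,
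\end{equation}
where $\eta_s$ is extended by zero to $y\le0$. By \eqref{classpsi}, $s\mapsto\eta_s$ is entire with values in the Sobolev space $H^1(\R)$. Hence $g=g_k$ is entire. We call it the \emph{symbol}.

Substitute $x=qy$ in $\langle q,p|\phi\rangle$ and insert $\phi(x)=(2\pi)^{-1/2}\int\hat\phi(s-i)x^{\frac12+is}\ud s$. This gives
\[
\langle q,p|\phi\rangle=q\sqrt c\int_\R\hat\phi(s-i)\,q^{is}\,\tilde\eta_s(qp)\,\ud s .
\]
Since $\ud q\,\ud p=\ud\omega\,\ud q/q$, Plancherel's theorem in the variable $\log q$ yields
\begin{equation}\label{formmel}
\mathfrak a_k[\phi]=\int_\R g(s)\,|\hat\phi(s-i)|^2\,\ud s .
\end{equation}
Shifting the contour, which Lemma \ref{lemg}(i) below permits, we see that $\mathfrak a_k$ is the form of the operator
\begin{equation}\label{Amel}
A_k=Q^{-1}g(D)Q^{-1},\qquad \widehat{A_k\phi}(s)=g(s-i)\,\hat\phi(s-2i),
\end{equation}
with domain $C_c^\infty(\R_+)$. This is the operator $A_{\theta(\sfh)\sfh}$ of \cite{B1}.

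\subsection{Properties of the symbol}
Let $u_s=\eta_s/y$, which has unit norm for real $s$. The second derivative of $F$ is the positive measure $F''=2\cdot1_{|\omega|>k}+2k(\delta_k+\delta_{-k})$. For real $\sigma$ put
\begin{equation}\label{jdef}
j(\sigma)=\int|\tilde u_\sigma|^2F''=2\int_{|\omega|>k}|\tilde u_\sigma|^2\ud\omega+2k\left(|\tilde u_\sigma(k)|^2+|\tilde u_\sigma(-k)|^2\right).
\end{equation}

\begin{lemma}\label{lemg}
\begin{itemize}
\item[(i)] The symbol is even, $g(\bar s)=\overline{g(s)}$, and $g(s)-s^2$ is bounded in every horizontal strip.
\item[(ii)] On the real line $g$ is strictly convex, and $g(\sigma)\ge g(0)>0$.
\item[(iii)] For real $\sigma$, $\re g(\sigma\pm i)=g(\sigma)-\frac12j(\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F=\omega^2-k^2+(k^2-\omega^2)_+$. Let $R(z)=\frac1{2\pi}\int(k^2-\omega^2)_+e^{i\omega z}\ud\omega$, which is real, even and bounded, and let $\ell=\log(y'/y)$. Since $\eta_{-s}'\eta_s'=\eta_0'^2+s^2u_0^2$, we have
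\begin{equation}\label{gker}
g(s)=s^2+\|\eta_0'\|^2-k^2\|\eta_0\|^2+\iint R(y-y')\,yy'\,e^{is\ell}\,u_0(y)u_0(y')\,\ud y\,\ud y' .
\end{equation}
The double integral is bounded in horizontal strips by \eqref{classpsi}, and it is even in $s$ by the exchange $y\leftrightarrow y'$. This proves (i).

The second derivative of $(k^2-\omega^2)_+$ is $F''-2$. Therefore
\begin{equation}\label{jker}
j(\sigma)=2-\iint R(y-y')\,(y-y')^2\,e^{i\sigma\ell}\,u_0(y)u_0(y')\,\ud y\,\ud y' .
\end{equation}
Now $(y-y')^2=2yy'(\cosh\ell-1)$. Averaging \eqref{gker} over $s=\sigma\pm i$ and comparing with \eqref{jker} gives (iii).

The same identity shows that
\[
yy'\ell^2=(y-y')^2\left(\frac{\ell/2}{\sinh(\ell/2)}\right)^2=(y-y')^2\int e^{i\ell t}\mu(t)\,\ud t ,
\]
where the probability density $\mu$ is the convolution square of $\frac\pi2\cosh^{-2}(\pi t)$. Differentiating \eqref{gker} twice, we get $g''(\sigma)=\int\mu(t)j(\sigma+t)\,\ud t$.

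The Fourier transform of a non-zero function supported on a half-line cannot vanish on a set of positive measure. Hence $j>0$ and $g(0)>0$. Since $g$ is even, (ii) follows.
\end{proof}

For $k=0$ we have $g_0(s)=s^2+\|\eta_0'\|^2$. Then $A_0=-\partial_x^2+(\|\eta_0'\|^2-\frac14)x^{-2}$ is the Friedmann Hamiltonian of \cite{bdgm}.

\section{Exact solution}\label{solution}

\subsection{Domains}
For $a=1,2$ let $W_0^a$ be the closure of $C_c^\infty(\R_+)$ in the Sobolev space $H^a$, and let $\Sigma_a=\{-a\le\im s\le0\}$. By Hardy's inequality, $W_0^a$ consists of the $\phi\in L^2$ with $x^{m-a}\phi^{(m)}\in L^2$ for $0\le m\le a$. By the Paley--Wiener theorem its Mellin image is
\[
X_a=\left\{f\text{ in the Hardy space of }\Sigma_a:\ (1+|s|)^af(s-ia)\in L^2(\R)\right\}.
\]
The norm $\|f\|+\|(1+|s|)^af(\cdot-ia)\|$ is equivalent to the Sobolev norm. Multiplication by a bounded analytic function on $\Sigma_a$ is a bounded operator on $X_a$.

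By \eqref{formmel} and Lemma \ref{lemg}, the closure of $\mathfrak a_k$ has domain $W_0^1$.

As a reference we take the Bessel operator $B=-\partial_x^2+\frac{15}{4}x^{-2}$. It has the form \eqref{Amel} with symbol $s^2+4$, and it is essentially self-adjoint on $C_c^\infty(\R_+)$ \cite[Theorem X.10]{rs}. Since $|(s-i)^2+4|$ is comparable to $1+s^2$ for real $s$, its closure has domain $W_0^2$. It is diagonalized by the Hankel transform with kernel $\sqrt{\lambda x}J_2(\lambda x)$; see \cite{bdg}.

\subsection{The difference equation}
Put $r(s)=g(s)/(s^2+4)$. This function is positive on $\R$, and $r=1+O(s^{-2})$ for $|\im s|\le\frac32$. It has finitely many zeros in that strip. For some $0<\epsilon<\frac12$, $\log r$ is therefore analytic and $O(s^{-2})$ in a neighbourhood of $|\im s|\le\epsilon$. Define
\begin{equation}\label{Phi}
\Phi_k(s)=\frac14\int_\R\log r(t)\,\tanh\frac{\pi(s-t)}2\,\ud t,\qquad v(s)=e^{i\Phi_k(s)},\qquad Z_k=v(D).
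\end{equation}
On the real line $\Phi_k$ is real, so $Z_k$ is unitary.

Moving the contour to $\R\pm i\epsilon$ continues $\Phi_k$ to a bounded analytic function on $|\im s|\le1+\epsilon/2$. For real $s$, the residue theorem gives
\[
\Phi_k(s-i)-\Phi_k(s+i)=\frac14\left(\int_{\R-i\epsilon}-\int_{\R+i\epsilon}\right)\log r(t)\,\coth\frac{\pi(s-t)}2\,\ud t=-i\log r(s).
\]
Thus
\begin{equation}\label{diffeq}
v(s-2i)=r(s-i)\,v(s),
\end{equation}
and this equation continues $v$ analytically to a neighbourhood of $\Sigma_2$. We shall use three consequences.
\begin{itemize}
\item[(a)] Both $v$ and $1/v$ are bounded on $\Sigma_1$.
\item[(b)] On $\Sigma_2$, $v$ is bounded, and it is bounded away from zero for large $|\re s|$.
\item[(c)] The zeros of $v$ in $\Sigma_2$ are the points $z-i$ with $g(z)=0$ and $-1\le\im z<0$, with the same multiplicities.
\end{itemize}

\subsection{Spectrum and deficiency indices}

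\begin{theorem}\label{thsol}
For every $k\ge0$, the Friedrichs extension of $A_k$ is
\begin{equation}\label{Hk}
\sfH_k=Z_k^*BZ_k,\qquad \Dom\sfH_k=Z_k^*W_0^2 .
\end{equation}
Its spectrum is $[0,\infty)$, simple and purely absolutely continuous. The deficiency indices of $A_k$ are $(n,n)$, where $n<\infty$ is the number of zeros of $g_k$ in $0<\im s<1$, counted with multiplicity.
\end{theorem}

\begin{proof}
By (b), $Z_k$ maps $W_0^2$ boundedly into itself. For $\phi\in C_c^\infty$, the Mellin transform of $Z_k^*BZ_k\phi$ is
\[
v(s)^{-1}\left((s-i)^2+4\right)v(s-2i)\,\hat\phi(s-2i)=g(s-i)\,\hat\phi(s-2i),
\]
by \eqref{diffeq}. So $Z_k^*BZ_k$ is a self-adjoint extension of $A_k$. By (a), its domain lies in $W_0^1$, the domain of the closed form. The Friedrichs extension is the only self-adjoint extension with this property \cite[Theorem X.23]{rs}. The statement on the spectrum follows from that for $B$.

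Since $A_k\ge0$, both deficiency indices equal the codimension of the closure of the range of $A_k+1=Z_k^*(B+1)Z_k$. The map $Z_k^*(B+1):W_0^2\to L^2$ is an isomorphism. We must therefore find the codimension of the closure of $vX_2$ in $X_2$.

By (b) and (c), $v=v_0\prod_lb_l$, where $b_l(s)=(s-s_l)/(s-i)$, the $s_l$ are the zeros of $v$ in $\Sigma_2$, and $v_0^{\pm1}$ are bounded and analytic. Multiplication by $v_0$ is an automorphism of $X_2$.

Suppose that $\im s_l=-2$. For $f\in X_2$ and $\varepsilon>0$, the function $f\cdot(s-s_l)/(s-s_l+i\varepsilon)$ belongs to $b_lX_2$. It tends to $f$ as $\varepsilon\to0$, by dominated convergence. So these factors have dense range.

The remaining $s_l$ are interior points, and there are $n$ of them because $g$ is even. The product of their factors maps $X_2$ onto the subspace of functions that vanish at these points to the corresponding orders. This subspace is closed and has codimension $n$.
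\end{proof}

The generalized eigenfunction of energy $\lambda^2$ is $Z_k^*[\sqrt{\lambda x}J_2(\lambda x)]$. From the Mellin transform of $J_2$ we obtain, in the sense of distributions,
\begin{equation}
e_\lambda(x)=\frac1{2\pi}\int_\R2^{-is}\,\frac{\Gamma\left(\frac{3-is}2\right)}{\Gamma\left(\frac{3+is}2\right)}\,e^{-i\Phi_k(s)}\,(\lambda x)^{-\frac12+is}\,\ud s .
\end{equation}
This solves the eigenvalue problem left open in \cite{B1}.

\section{Analysis of self-adjointness}\label{selfadj}

\subsection{Non-uniqueness for the Bessel fiducial vectors}
The fiducial vectors of \cite{bdgm,B1} are
\begin{equation}\label{psinu}
\psi^\nu(x)=\frac{1}{\sqrt{2xK_0(\nu)}}\,e^{-\frac\nu4\left(\xi x+\frac1{\xi x}\right)},\qquad \xi=\frac{K_1(\nu)}{K_2(\nu)}<1,\qquad \nu>0 .
\end{equation}
By dilation covariance, the lower symbol of $A_k$ at $p=0$ is $G_k/q^2$, where $G_k=\mathfrak a_k[\psi^\nu]$.

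\begin{theorem}\label{thold}
Let $\psi=\psi^\nu$. If $k\ge k_\nu:=\xi\max(\nu,\nu^3/9)$, then $A_k$ is not essentially self-adjoint. Moreover, as $k\to\infty$,
\begin{equation}\label{asym}
g_k(0)\sim\frac1{K_1(\nu)}\sqrt{\frac{k}{\nu\xi}}\;e^{-\sqrt{2\nu k/\xi}},\qquad
\log G_k=-\sqrt{2\nu k/\xi}+O(\log k).
\end{equation}
\end{theorem}

\begin{proof}
Appendix \ref{apold} proves \eqref{asym} and shows that $g_k(i)<0$ for $k\ge k_\nu$. The symbol is real on the imaginary axis, and $g_k(0)>0$. Hence it vanishes at some $i\tau$ with $0<\tau<1$, and Theorem \ref{thsol} gives $n\ge1$.
\end{proof}

For $\nu=3$ we have $k_\nu<3$. The semiclassical trajectories of \cite{B1} are drawn for $\nu=3$ and $k=10$, $50$, so both cases lie in the non-unique regime. Enlarging the initial domain by the coherent states does not help: they belong to $W_0^2$, which by \eqref{Amel} is already contained in the domain of the closure of $A_k$.

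\subsection{Uniqueness for all values of the shear}
We now take
\begin{equation}\label{psiL}
\psi_L(x)=C_L\,x^{-1/2}(x-1)_+\,e^{-L(x-1)},
\end{equation}
where $C_L$ is the normalization constant. This vector satisfies \eqref{classpsi}.

\begin{theorem}\label{thnew}
Let $\psi=\psi_L$ with $L\ge800$. For every $k\ge0$,
\begin{equation}\label{repos}
\re g_k(s)\ge\tfrac12g_k(0)>0\qquad\text{for }|\im s|\le1 .
\end{equation}
Consequently, $A_k$ is essentially self-adjoint on $C_c^\infty(\R_+)$, and its closure $\sfH_k$ has domain $W_0^2$. The full Hamiltonian, in the representation where $p_\pm$ are diagonal, is essentially self-adjoint on $C_c^\infty(\R_+)\otimes C_c^\infty(\R^2)$.
\end{theorem}

\begin{proof}
Appendix \ref{apnew} shows that $j(\sigma)\le g(\sigma)$ for all real $\sigma$ and all $k$. By Lemma \ref{lemg}(ii) and (iii), \eqref{repos} holds on the lines $\im s=\pm1$. The function $\re g$ is harmonic and tends to $+\infty$ at both ends of the strip. The minimum principle then gives \eqref{repos} everywhere in the strip.

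Thus $n=0$ in Theorem \ref{thsol}. By (b) and (c), $1/v$ is bounded on $\Sigma_2$, so $Z_k^*W_0^2=W_0^2$.

Finally, let $\Psi(x,p_\pm)$ be orthogonal to the range of the full Hamiltonian plus one. Choose a countable set of $\phi\in C_c^\infty(\R_+)$ that is dense in $W_0^2$. For almost every $(p_+,p_-)$, the function $\Psi(\cdot,p_\pm)$ is orthogonal to all the $(A_k+1)\phi$. These vectors are dense in $L^2$, so $\Psi=0$.
\end{proof}

Dilating the fiducial vector by a factor $\lambda$ replaces $g_k$ with $g_{\lambda k}$. The theorem therefore holds for all dilates of $\psi_L$. In particular, one may impose the usual normalization in which $q$ is quantized to $Q$.

\section{Singularity resolution}\label{bounce}

In this section $\psi$ is any fiducial vector satisfying \eqref{classpsi}. We write $\sfH=\sfH_k$, $\phi_T=e^{-iT\sfH}\phi$ and $D(T)=e^{iT\sfH}De^{-iT\sfH}$. For $\psi=\psi_L$ with $L\ge 800$, this is the only unitary evolution generated by $A_k$.

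\subsection{Dynamics of the volume}
The classical counterpart of $D$ is $\omega=qp$, so that $D<0$ describes contraction and $D>0$ describes expansion.

\begin{theorem}\label{thbounce}
Let $\phi$ be any normalized state and let $M>0$. As $T\to\pm\infty$, the probability that $\pm D>M$ in the state $\phi_T$ tends to $1$, and so does the probability that $Q>M$.

If $\phi\in W_0^1\cap\Dom Q$, then $\chi=\sfH^{-1/2}\phi$ exists, and for all $T$
\begin{equation}\label{exact}
\langle Q^2\rangle_T=\langle\chi,\,g_k(D+2T\sfH)\,\chi\rangle ,
\end{equation}
where $D+2T\sfH$ stands for the self-adjoint operator $D(T)$. Moreover,
\begin{equation}\label{bounds}
\langle Q^2\rangle_T\ge g_k(0)\,\langle\sfH^{-1}\rangle,\qquad
\langle Q^{-2}\rangle_T\le\frac{\langle\sfH\rangle}{g_k(0)},
\end{equation}
and the constant $g_k(0)$ is optimal in both inequalities.
\end{theorem}

\begin{proof}
By \eqref{Hk}, $e^{i\vartheta D}\sfH e^{-i\vartheta D}=e^{-2\vartheta}\sfH$. Differentiating the corresponding identity for $e^{-iT\sfH}$ shows that the evolution preserves $\Dom D\cap\Dom\sfH$, and that $D(T)=D+2T\sfH$ there. This space contains $Z_k^*C_c^\infty$, so it is a core for $\sfH$. Hence $D(T)/2T\to\sfH$ in the strong resolvent sense as $|T|\to\infty$. Since $\sfH\ge0$ has no kernel, the spectral measure of $D(T)$ in any state escapes to $\pm\infty$ as $T\to\pm\infty$. Equivalently, for every bounded measurable $f$ with limits at infinity,
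\begin{equation}\label{limf}
f(D(T))\to f(\pm\infty)\quad\text{strongly as }T\to\pm\infty .
\end{equation}
The form domain is $W_0^1$, so $1_{Q\le M}(\sfH+1)^{-1/2}$ is compact. The spectrum is absolutely continuous, so $1_{Q\le M}\phi_T\to0$. This proves the first statement.

Let $\sfG=g(D)^{1/2}Q^{-1}$, with domain $W_0^1$. This operator is closed and injective, it has $C_c^\infty$ as a core, and $\sfH=\sfG^*\sfG$. Its range contains $g(D)^{1/2}C_c^\infty$, which is dense. So $\sfG=\mathcal U\sfH^{1/2}$ with $\mathcal U$ unitary. The operators $\sfG$ and $\sfH^{1/2}$ scale in the same way under dilations, and therefore $\mathcal U$ commutes with $D$.

For $\zeta\in\Dom D=\Dom g(D)^{1/2}$, testing against $C_c^\infty$ shows that $\sfG^*\zeta=\phi$ if and only if $g(D)^{1/2}\zeta=Q\phi$. Also $\sfG^*=\sfH^{1/2}\mathcal U^*$. It follows that $\phi\in\Dom Q$ if and only if $\phi=\sfH^{1/2}\chi$ with $\chi\in\Dom D$. In that case
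\[
\|Q\phi\|=\|g(D)^{1/2}\chi\| .
\]
If in addition $\phi\in W_0^1$, then $\chi\in\Dom D\cap\Dom\sfH$. We may then apply this identity to $\phi_T=\sfH^{1/2}e^{-iT\sfH}\chi$, which gives \eqref{exact}.

The bounds follow from $g\ge g(0)$, applied to \eqref{exact} and to \eqref{formmel}. For optimality, take $T=0$ and let $\hat\chi(s)$, respectively $\hat\phi(s-i)$, be proportional to $e^{-ms^2}$ with $m\to\infty$.
\end{proof}

Equation \eqref{exact} is the classical solution \eqref{class} with $\omega^2-k^2$ replaced by the positive, strictly convex function $g_k$. No semiclassical approximation is involved.

\subsection{Scattering and dynamics of anisotropy}
By \eqref{Hk}, $\sfH_k=Y^*\sfH_0Y$ with $Y=e^{i(\Phi_k-\Phi_0)(D)}$. The function $\Phi_k-\Phi_0$ tends to $\pm\delta_k$ at $\pm\infty$, where $\delta_k=\frac14\int\log(g_k/g_0)\,\ud\sigma$. Applying \eqref{limf} to the Friedmann dynamics, we find the wave operators
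\[
\Omega_\pm=\lim_{T\to\pm\infty}e^{iT\sfH_k}e^{-iT\sfH_0}=e^{\pm i\delta_k}\,Y^* .
\]
They are unitary. The $S$-matrix relative to the Friedmann bounce is independent of the energy:
\begin{equation}\label{Smat}
S_k=\Omega_+^*\Omega_-=\exp\left(-\frac i2\int_\R\log\frac{g_k(\sigma)}{g_0(\sigma)}\,\ud\sigma\right).
\end{equation}

Now let $p_\pm$ vary, with $\beta^\pm=i\partial_\pm$ and $\partial_\pm=\partial/\partial p_\pm$. We consider states in $\Dom\beta^\pm$ with bounded support in $(p_+,p_-)$. From \eqref{gdef},
\[
\partial_\pm g_k(\sigma)=-\frac{2p_\pm}{\alpha^2}N_k(\sigma),\qquad N_k(\sigma)=\int_{|\omega|>k}|\tilde\eta_\sigma|^2\,\ud\omega\le\|\eta_0\|^2 .
\]
Since $g_k$ decreases with $k$, we may differentiate \eqref{Phi} under the integral sign. The function $\partial_\pm\Phi_k$ is bounded on $\R$, locally uniformly in $k$, and
\[
\beta^\pm=Z_k^*\beta^\pm Z_k+\partial_\pm\Phi_k(D).
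\]
The first term is conserved, because $\beta^\pm$ commutes with $B$. Hence
\begin{equation}\label{betaT}
\beta^\pm(T)=\beta^\pm(0)+\partial_\pm\Phi_k(D(T))-\partial_\pm\Phi_k(D).
\end{equation}
By \eqref{limf}, the anisotropies have limits in the far past and the far future, which differ by
\begin{equation}\label{shift}
\beta^\pm(+\infty)-\beta^\pm(-\infty)=-\frac{p_\pm}{\alpha^2}\int_\R\frac{N_k(\sigma)}{g_k(\sigma)}\,\ud\sigma .
\end{equation}
This shift is finite and depends only on $p_+$ and $p_-$. Its classical counterpart, with integrand $1_{|\omega|>k}/(\omega^2-k^2)$, diverges at the singularity.

\subsection{The shear}
For dust the volume is $q^2$, and the squared shear is quantized to a constant times $k^2Q^{-4}$. The two families of fiducial vectors behave differently.

For $\psi_L$ with $L\ge800$, equations \eqref{Amel} and \eqref{repos} give
\begin{equation}\label{shear}
\langle Q^{-4}\rangle_T\le\frac{4\,\|\sfH\phi\|^2}{g_k(0)^2}\qquad\text{for all }\phi\in\Dom\sfH\text{ and all }T .
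\end{equation}

For $\psi^\nu$ and $k\ge k_\nu$, suppose that $\phi\in\Dom\sfH$ and $\langle Q^{-4}\rangle<\infty$. Then $\hat\phi$ is analytic inside $\Sigma_2$, so $\widehat{Z_k\phi}=v\hat\phi$ vanishes at an interior zero of $v$. This is a non-trivial continuous linear condition on $\Dom\sfH=Z_k^*W_0^2$. The mean squared shear is therefore infinite for all states of $\Dom\sfH$ outside a closed hyperplane.

\section{Discussion}\label{discussion}

\subsection{Role of the fiducial vector}
Quantizing the positivity constraint gives a bounce for every fiducial vector in the class \eqref{classpsi}, provided that one takes the Friedrichs extension. Whether this extension is the only one is decided by the complex zeros of the symbol.

At large $k$, the symbol near $s=0$ probes the high-frequency tail of $\eta_s$. For $\psi^\nu$ this tail is generated near $y=0$, where the factor $y^{is}$ varies rapidly, and a zero enters the strip. For $\psi_L$ it is generated by the corner at $y=1$, where $y^{is}=1$. This observation motivated the choice \eqref{psiL}.

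The constants $k_\nu$ and $800$ are sufficient values and have not been optimized. We have not determined whether a smooth fiducial vector can give uniqueness for all $k$.

\subsection{Scale of the bounce}
In \cite{B1} the semiclassical bounce occurs at $q^2\propto G_k/\sfh$, and $G_k$ is fitted by a multiple of $1/(1+\lambda_1k^2)$. Equation \eqref{asym} shows that this fit cannot hold at large shear. It confirms, in a stronger form, the conclusion of \cite{B1} that anisotropy lowers the volume at the bounce.

The rate depends on the quantization. For $\psi_L$, definition \eqref{gdef} gives
\[
g_k(0)=\frac{C_L^2}{\pi c}\int_k^\infty\frac{\omega^2-k^2}{(L^2+\omega^2)^2}\,\ud\omega\sim\frac{2C_L^2}{3\pi c\,k},
\]
so the optimal constant in \eqref{bounds} decreases only as $1/k$.

All our results refer to the fluid clock, and other clocks may lead to different dynamics \cite{gielen,mpv}. They also apply to a flat isotropic universe with a massless scalar field and a fluid of positive energy, whose true Hamiltonian has the same form.

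\appendix

\section{Computations for the Bessel fiducial vectors}\label{apold}

Put $a=\nu\xi/4$, $b=\nu/(4\xi)$ and $z=2\sqrt{b(a+i\omega)}$. We use the formula
\[
\int_0^\infty y^{\lambda-1}e^{-(a+i\omega)y-b/y}\,\ud y=2(2b/z)^\lambda K_\lambda(z).
\]
It gives $c=\xi K_1(\nu)/K_0(\nu)$ and
\begin{equation}\label{etanu}
\tilde\eta_s(\omega)=\left(\pi\xi K_1(\nu)\right)^{-1/2}(2b/z)^{1+is}K_{1+is}(z).
\end{equation}

\subsection*{Sign of $g_k(i)$}
By \eqref{etanu} and the recurrence $K_2=K_0+2K_1/z$, the number $g_k(i)$ is a positive multiple of
\[
\int_k^\infty F(\omega)\,|K_0(z)|^2\,\re\left[\frac1{z^2}+\frac2{z^3}+\frac2{z^3}\left(\frac{K_1(z)}{K_0(z)}-1\right)\right]\ud\omega .
\]
We show that the real part is negative for $\omega\ge k_\nu$. Let $\varphi=\arg z$. Since $\omega\ge\nu\xi=4a$, we have $\tan2\varphi\ge4>\tan\frac{5\pi}{12}$, and so $\frac{5\pi}{24}<\varphi<\frac\pi4$.

Substitute $x=1+t/z$ in $K_m(z)=\int_1^\infty x^me^{-zx}(x^2-1)^{-1/2}\ud x$, valid for $m=0,1$, and rotate the contour. This gives
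\[
\frac{K_1(z)}{K_0(z)}-1=\frac1z\,\frac{\int_0^\infty e^{-t}t^{1/2}(1+t/2z)^{-1/2}\,\ud t}{\int_0^\infty e^{-t}t^{-1/2}(1+t/2z)^{-1/2}\,\ud t}.
\]
Both integrands have argument in $[0,\varphi/2]$, and hence so do both integrals. The third term in the bracket thus has argument in $[-\frac92\varphi,-\frac72\varphi]\subset(-\frac{3\pi}2,-\frac\pi2)$. Its real part is negative.

For the first two terms we use $\re z^2=\nu^2/4$ and $\cos3\varphi<-\sin\frac\pi8<-\frac38$. Their real part is less than $|z|^{-4}(\nu^2-3|z|)/4$. This is not positive, because $\omega\ge\xi\nu^3/9$ implies $|z|^2\ge4b\omega\ge\nu^4/9$. Hence $g_k(i)<0$ for $k\ge k_\nu$.

\subsection*{Large shear}
As $\omega\to\infty$, we have $K_1(z)\sim\sqrt{\pi/2z}\,e^{-z}$ and $2\re z=\sqrt{8b\omega}+o(1)$. Therefore
\[
|\tilde\eta_0(\omega)|^2\sim\frac{\sqrt b}{4\xi K_1(\nu)}\,\omega^{-3/2}e^{-\sqrt{8b\omega}} .
\]
Laplace's method at the endpoint $\omega=k$ gives $g_k(0)\sim(2k^2/b)\,|\tilde\eta_0(k)|^2$. This is the first formula of \eqref{asym}.

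The derivation of \eqref{formmel} applies also to $\phi=\psi^\nu$, so $G_k\ge g_k(0)\|Q^{-1}\psi^\nu\|^2$. For an upper bound we use
\[
\langle q,p|\psi^\nu\rangle=\frac{K_0(\zeta)}{K_0(\nu)},\qquad \zeta^2=4b\,(1+1/q)\,\big(a(1+q)+i\omega\big).
\]
Here $(\re\zeta)^2\ge\frac12|\im\zeta^2|=2b|\omega|(1+1/q)$. For $|\omega|\ge1$ it follows that $|K_0(\zeta)|\le K_0(\re\zeta)\le Ce^{-\re\zeta}$, with constants depending only on $\nu$. Setting $t=1/q$ in \eqref{form}, we find for $k\ge1$
\[
G_k\le C\int_k^\infty\omega^2\int_0^\infty t\,e^{-\sqrt{8b\omega(1+t)}}\,\ud t\,\ud\omega\le C'\int_k^\infty\omega^2e^{-\sqrt{8b\omega}}\,\ud\omega\le C''k^{5/2}e^{-\sqrt{8bk}} .
\]
The two bounds give the second formula of \eqref{asym}.

\section{Estimates for the fiducial vector $\psi_L$}\label{apnew}

We prove that $j(\sigma)\le g(\sigma)$ for $L\ge800$. Both functions are even, so let $\sigma\ge0$. Put $y=1+t$. Up to a common constant and a phase, $\tilde\eta_\sigma$ and $\tilde u_\sigma$ are
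\[
E(\omega)=\int_0^\infty te^{-(L+i\omega)t}(1+t)^{i\sigma}\,\ud t,\qquad
U(\omega)=\int_0^\infty\frac{t}{1+t}\,e^{-(L+i\omega)t}(1+t)^{i\sigma}\,\ud t .
\]
We must show that $J\le I/2$, where
\[
I=\int F|E|^2\,\ud\omega,\qquad J=\int_{|\omega|>k}|U|^2\,\ud\omega+k\left(|U(k)|^2+|U(-k)|^2\right).
\]

\subsection*{Pointwise bounds}
First let $\delta=\omega-\sigma\ge0$ and $\rho=|L+i\delta|$. The exponential factors equal $e^{-(L+i\delta)t}e^{-i\sigma h(t)}$, with $h(t)=t-\log(1+t)$. In the quadrant $\re t\ge0$, $\im t\le0$ we have
\[
|1+t|\ge1,\qquad \im h\le0,\qquad |h|\le|t|^2/2 .
\]
Hence $|e^{-i\sigma h}|\le1$ and $|e^{-i\sigma h}-1|\le\sigma|t|^2/2$ there. Rotating the contour to the ray on which $(L+i\delta)t>0$, we obtain
\begin{equation}\label{b1}
|U(\omega)|\le\rho^{-2},\qquad \left|E(\omega)-(L+i\delta)^{-2}\right|\le3\sigma\rho^{-4}\qquad(\omega\ge\sigma).
\end{equation}

For $\omega\le0$ we rotate into the upper quadrant, where $|(1+t)^{i\sigma}|\le1$. This gives
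\begin{equation}\label{b2}
|U(\omega)|\le(L^2+\omega^2)^{-1}\qquad(\omega\le0).
\end{equation}

For general $\omega$ we use van der Corput's lemma: if a real phase satisfies $|f''|\ge\lambda$ on an interval, then $|\int e^{if}|\le8\lambda^{-1/2}$ over that interval \cite[Chapter VIII, Proposition 2]{stein}. For the phase $\sigma\log(1+t)-\omega t$ on $[0,t]$, the bound is $8(1+t)/\sqrt\sigma$. The amplitude $m(t)=te^{-Lt}/(1+t)$ satisfies $(1+t)|m'|\le(1+Lt)e^{-Lt}$. An integration by parts gives the first of the following bounds. The other two follow from $m\le te^{-Lt}$ and Plancherel's theorem:
\begin{equation}\label{b3}
|U(\omega)|\le\frac{16}{L\sqrt\sigma},\qquad |U(\omega)|\le\frac1{L^2},\qquad \int_\R|U|^2\,\ud\omega\le\frac{\pi}{2L^3}.
\end{equation}

\subsection*{Lower bound on $I$}
Put
\[
\kappa=\max(k,\sigma),\qquad \Delta=\max\left(L,\sqrt{6\sigma},\,\kappa-\sigma\right).
\]
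Let $\omega=\kappa+x$ with $x\ge\Delta$. Then $x\le\delta\le2x$, so $6\sigma\le\rho^2\le5x^2$. By \eqref{b1}, $|E|\ge1/(2\rho^2)\ge1/(10x^2)$. Also $F(\omega)\ge2\kappa x+x^2$. Therefore
\begin{equation}\label{Ilow}
I\ge\int_\Delta^\infty\frac{2\kappa x+x^2}{100x^4}\,\ud x=\frac{\kappa+\Delta}{100\Delta^2}.
\end{equation}

\subsection*{Upper bound on $J$}
We claim that
\begin{equation}\label{Jparts}
|U(\pm k)|^2\le\frac{1536}{L^2\Delta^2},\qquad \int_{|\omega|>k}|U|^2\,\ud\omega\le\frac{10(\kappa+\Delta)}{L^2\Delta^2}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $\Delta=L$, the second and third bounds in \eqref{b3} give \eqref{Jparts}.
\item If $\Delta^2=6\sigma$, the first bound in \eqref{b3} gives the pointwise estimate. The third gives the integral estimate, because $1\le6\kappa/\Delta^2$ and $3\pi<10$.
\item If $\Delta=k-\sigma$, then \eqref{b1} and \eqref{b2} give $|U(\omega)|\le(|\omega|-\sigma)^{-2}$ for $|\omega|\ge k$. So $|U(\pm k)|\le\Delta^{-2}$ and the integral is at most $\frac23\Delta^{-3}$. Since $\Delta\ge L$, \eqref{Jparts} follows.
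\end{itemize}
Combining \eqref{Jparts}, $k\le\kappa$ and \eqref{Ilow}, we conclude that
\[
J\le\frac{3082\,(\kappa+\Delta)}{L^2\Delta^2}\le\frac{308200}{L^2}\,I<\frac I2\qquad\text{for }L\ge800 ,
\]
uniformly in $k$ and $\sigma$.

\begin{thebibliography}{99}

\bibitem{bdgm} H. Bergeron, A. Dapor, J.-P. Gazeau and P. Ma\l kiewicz, ``Smooth big bounce from affine quantization'', Phys. Rev. D \textbf{89} (2014) 083522 [arXiv:1305.0653].

\bibitem{B1} H. Bergeron, A. Dapor, J.-P. Gazeau and P. Ma\l kiewicz, ``Smooth bounce in affine quantization of Bianchi I'' [arXiv:1501.07718].

\bibitem{malk} P. Ma\l kiewicz, ``Affine coherent states in quantum cosmology'' [arXiv:1512.04304].

\bibitem{pal} S. Pal and N. Banerjee, ``Addressing the issue of nonunitarity in anisotropic quantum cosmology'', Phys. Rev. D \textbf{90} (2014) 104001.

\bibitem{gryb} S. Gryb and K. P. Y. Th\'ebault, ``Bouncing unitary cosmology I: Mini-superspace general solution'' [arXiv:1801.05789].

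\bibitem{gielen} S. Gielen and L. Men\'endez-Pidal, ``Singularity resolution depends on the clock'' [arXiv:2005.05357].

\bibitem{mpv} P. Ma\l kiewicz, P. Peter and S. D. P. Vitenti, ``Quantum empty Bianchi I spacetime with internal time'' [arXiv:1911.09892].

\bibitem{vas} N. L. Vasilevski, ``Commutative Algebras of Toeplitz Operators on the Bergman Space'', Birkh\"auser (2008).

\bibitem{bdg} L. Bruneau, J. Derezi\'nski and V. Georgescu, ``Homogeneous Schr\"odinger operators on half-line'', Ann. Henri Poincar\'e \textbf{12} (2011) 547 [arXiv:0911.5569].

\bibitem{gil} J. B. Gil and G. A. Mendoza, ``Adjoints of elliptic cone operators'', Amer. J. Math. \textbf{125} (2003) 357.

\bibitem{krainer} T. Krainer, ``Extensions of symmetric operators that are invariant under scaling and applications to indicial operators'' [arXiv:2107.01239].

\bibitem{ruij} S. N. M. Ruijsenaars, ``First order analytic difference equations and integrable quantum systems'', J. Math. Phys. \textbf{38} (1997) 1069.

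\bibitem{rs} M. Reed and B. Simon, ``Methods of Modern Mathematical Physics, Vol. II'', Academic Press (1975).

\bibitem{stein} E. M. Stein, ``Harmonic Analysis'', Princeton University Press (1993).

\end{thebibliography}
\end{document}
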